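\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nz}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\bd}{\boldsymbol d}

\begin{document}

\title{A short proof of the $N^{3/4}$ law in the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mainini, Piovano, Schmidt, and Stefanelli proved that an $n$-point subset
of $\Zz^3$ with least edge perimeter differs from a cube by
${\rm O}(n^{3/4})$ points, and that no smaller exponent is possible. We
give a short, self-contained proof of both statements. The upper bound is
obtained by two transfers between the entries of a list of integers. The
lower bound is attained by explicit cuboids. Neither the exact solution of
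the edge-isoperimetric problem nor a continuum isoperimetric inequality is
used.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{edge boundary} of a finite set $C\subset\Zz^3$ is
\[
\Theta(C):=\{(x,y)\in C\times(\Zz^3\setminus C)\ :\ |x-y|=1\},
\]
and $\#\Theta(C)$ is its \emph{edge perimeter}. The
\emph{Edge-Isoperimetric Problem} with $n$ points, EIP$_n$ for short, asks
for the sets which attain
\[
\theta_n:=\min\{\#\Theta(C)\ :\ C\subset\Zz^3,\ \#C=n\}.
\]
These minimizers are in general not unique. The $N^{3/4}$ law of Mainini,
Piovano, Schmidt, and Stefanelli \cite{MPSS} describes how far they can be
from the \emph{Wulff shape}
\[
W_n:=[0,\ell_n]^3\cap\Zz^3,\qquad \ell_n:=\lfloor\sqrt[3]{n}\rfloor .
\]
The purpose of this note is to give a simpler proof of the law, which
consists of the following two statements.

\begin{theorem}[Upper Bound]\label{main1}
There is a universal constant $K_1>0$ such that, for all $n\in\Nz$, all
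minimizers $M_n$ of the {\rm EIP}$_n$ satisfy
\[
\min_{a\in\Zz^3}\#(M_n\triangle(a+W_n))\le K_1n^{3/4}+{\rm o}(n^{3/4}).
\]
\end{theorem}

\begin{theorem}[Lower Bound]\label{main2}
There are a constant $K_2>0$, integers $n_i\to\infty$, and minimizers
$M_{n_i}$ of the {\rm EIP}$_{n_i}$ with
\[
\min_{a\in\Zz^3}\#(M_{n_i}\triangle(a+W_{n_i}))
\ge K_2n_i^{3/4}+{\rm o}(n_i^{3/4}).
\]
\end{theorem}

Section \ref{sec:setting} restates the EIP$_n$ as a problem about lists of
integers. Theorem \ref{main1} is proved in Section \ref{sec:upper} with
$K_1=30$, and Theorem \ref{main2} in Section \ref{sec:lower} with $K_2=2$.

In the plane, $N^{3/4}$ laws hold for the triangular \cite{DPS,Schmidt},
square \cite{MPS}, and hexagonal \cite{DPS2} lattices. They can also be
approached through the quantitative Wulff inequality \cite{CL}, but in
$\Zz^3$ this gives only the exponent $5/6$. We know of two earlier proofs
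of the sharp law in $\Zz^3$. In \cite{MPSS} a minimizer is rearranged into
a cuboid with two incomplete faces, one of these faces is eliminated by a
case analysis, and slabs are then cut off and reattached, the resulting
gaps being filled row by row. Mainini and Schmidt \cite{MS} find the sharp
exponent in every dimension, by rearrangements which build on the nested
minimizers of \cite{AB,BL}.

The slicing lemma of Section \ref{sec:setting} is standard, and both of
these proofs use it as well. We also owe to \cite{MPSS} the explanation of
the exponent: an excess $g$ of the height over the width $s$ allows one to
remove of the order of $g^2$ rows from a face at no cost, and this is
incompatible with planar optimality if $g^4\gg s$. What is new here is the
way to exploit this mechanism. We slice an elongated minimizer
\emph{parallel} to its long side. Nearly every slice can then take
$\lfloor g^2/4\rfloor$ further points without any change of its optimal
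perimeter, and we draw all these points from one slice. Only cardinalities
enter, so that there is no need to reduce to a cuboid, to keep track of
incomplete faces, or to fit pieces together.

\section{Mathematical Setting}\label{sec:setting}

We write $\Nz=\{1,2,\dots\}$ and $[k]:=\{1,\dots,k\}$, with
$[k]=\emptyset$ for $k\le0$. A subset of $\Nz^2$ or $\Nz^3$ is a
\emph{down-set} if it is closed under replacing a coordinate by a smaller
positive integer. For integers $d,k\ge0$ let
\[
f(d):=\lceil2\sqrt d\,\rceil,\qquad q_k:=\lfloor k^2/4\rfloor .
\]
Then
\begin{equation}\label{fq}
f(d)\le k\iff d\le q_k,\qquad\text{and}\qquad
q_k-q_{k-1}=\lfloor k/2\rfloor\quad(k\ge1).
\end{equation}
If a set of $d$ points of $\Zz^2$ meets $\alpha$ columns and $\beta$ rows,
then $d\le\alpha\beta\le(\alpha+\beta)^2/4$, so that
\begin{equation}\label{planar}
\alpha+\beta\ge f(d).
\end{equation}

We recall the usual sets for which \eqref{planar} is an equality
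\cite{HH,MPS}. The rectangle
$R_k:=[\lceil k/2\rceil]\times[\lfloor k/2\rfloor]$ has $q_k$ points, and
for $k\ge2$ the difference $R_k\setminus R_{k-1}$ is a row or a column of
$R_k$. Enumerate $\Nz^2$ by running through these segments for
$k=2,3,\dots$, each in increasing order. The first $d$ points form the
\emph{daisy} $D_d$. Daisies are nested down-sets, $D_{s^2}=[s]^2$, and
\begin{equation}\label{daisy}
R_{f(d)-1}\subset D_d\subset R_{f(d)}\qquad(d\ge1).
\end{equation}
By \eqref{planar}, the daisy $D_d$ meets all the $f(d)$ rows and columns
of $R_{f(d)}$.

\begin{definition}
The \emph{energy} of a finite list $\bd=(d_z)$ of nonnegative integers is
\[
E(\bd):=\max_z d_z+\sum_z f(d_z).
\]
A list is \emph{optimal} if no list with the same sum has smaller energy.
If $d_1^*\ge\dots\ge d_h^*$ are the positive entries of $\bd$, the
\emph{stack} of $\bd$ is the down-set
\[
S(\bd):=\bigcup_{z=1}^h D_{d_z^*}\times\{z\}.
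\]
\end{definition}

By a \emph{line} we mean a lattice line parallel to a coordinate axis. Let
$p(C)$ be the number of lines which meet a finite set $C\subset\Zz^3$.
Each of them carries at least two elements of $\Theta(C)$, and exactly two
if $C$ is a down-set. The \emph{levels} of $C$ in direction
$i\in\{1,2,3\}$ are the planar sets $C\cap\{x_i=z\}$, $z\in\Zz$. Suppose
that the level at $z$ has $d_z$ points and meets $\alpha_z$ columns and
$\beta_z$ rows of its plane. We call $\bd=(d_z)$ the \emph{list of $C$ in
direction $i$}, zero entries being immaterial. At least $\max_z d_z$ lines
parallel to the $i$-th axis meet $C$. Hence, by \eqref{planar},
\begin{equation}\label{chain}
\tfrac12\#\Theta(C)\ \ge\ p(C)\ \ge\
\max_z d_z+\sum_z(\alpha_z+\beta_z)\ \ge\ E(\bd).
\end{equation}

The next lemma is the classical compression argument \cite{AB,BL}. It
corresponds to the first step of the cuboidification in \cite{MPSS} and to
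the decreasing rearrangement in \cite{MS}; see also \cite{AL} for the
count of lines.

\begin{lemma}\label{lists}
The stack of an optimal list is a minimizer. If $M$ is a minimizer of the
{\rm EIP}$_n$, then $p(M)=\theta_n/2$, and in each direction the list of
$M$ is optimal and $\alpha_z+\beta_z=f(d_z)$ for all $z$.
\end{lemma}

\begin{proof}
For a stack, sliced in direction $3$, all the inequalities in
\eqref{chain} are equalities. Together with \eqref{chain} for arbitrary
sets, this shows that $\theta_n/2$ is the least energy of a list with sum
$n$. So stacks of optimal lists are minimizers, and every minimizer gives
equality throughout \eqref{chain} in each direction. In view of
\eqref{planar}, the remaining assertions follow.
\end{proof}

\section{Upper bound: Proof of Theorem \ref{main1}}\label{sec:upper}

Let $M_n$ be a minimizer and let $h$ be the number of its nonempty levels
in any one of the three directions. We claim that
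\begin{equation}\label{claim}
h\le L:=\ell_n+3+\lfloor5(\ell_n+2)^{1/4}\rfloor .
\end{equation}

Let us first deduce the theorem. The nonempty levels of $M_n$ are
consecutive. Indeed, if there were a gap, we could lower the perimeter by
translating the part above it so that one of its lowest points lies
directly on top of a highest point of the part below. By \eqref{claim},
a translate $M_n-a$ is therefore contained in the cube
$\{0,\dots,L-1\}^3$. This cube also contains $W_n$, and both sets have at
least $n$ points. As $L=n^{1/3}+5n^{1/12}+{\rm O}(1)$, we get
\[
\#(M_n\triangle(a+W_n))\le2(L^3-n)=30\,n^{3/4}+{\rm O}(n^{2/3}).
\]

We prove \eqref{claim} in two steps, assuming as we may that $h\ge2$.

\subsection*{Step 1}
We construct a minimizer of height $h$ which is close to a square prism.
By Lemma \ref{lists} there are optimal lists $d_1\ge\dots\ge d_h\ge1$ with
sum $n$. Choose one, $\bd$, for which $d_h$ is as small as possible, and
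set $k:=f(d_{h-1})$ and $j:=f(d_h)$, so that $2\le j\le k$. We show that
\begin{equation}\label{flat}
k\ge f(d_1)-1 .
\end{equation}
Suppose not, and transfer $r:=\min\{d_h,\lfloor k/2\rfloor\}\ge1$ units
from $d_h$ to $d_{h-1}$. By \eqref{fq},
\[
d_{h-1}+r\le q_{k+1}<d_1\qquad\text{and}\qquad d_h-r\le q_{j-1}.
\]
Thus the maximum of the list is unchanged, the term $f(d_{h-1})$ rises by
at most $1$, and the term $f(d_h)$ drops by at least $1$. If $r<d_h$, the
new list is optimal and contradicts the choice of $d_h$. If $r=d_h$, the
last term drops by $j\ge2$ and the energy decreases, which is impossible.
This proves \eqref{flat}.

Let $s:=\lceil f(d_1)/2\rceil$ be the number of columns of $D_{d_1}$. Then
$f(d_1)\le2s$, and $k\ge2s-2$ by \eqref{flat}. By \eqref{daisy}, the
minimizer $S:=S(\bd)$ satisfies
\begin{equation}\label{prism}
[s-2]^2\times[h-1]\ \subset\ S\ \subset\ [s]^2\times[h].
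\end{equation}
Since $\#S=n$, the first inclusion gives $\min\{s,h\}\le\ell_n+2$. If
$h\le s$, we are done. From now on we assume that
\[
g:=h-s-1\ge0 .
\]
Then $s\le\ell_n+2$, and \eqref{claim} will follow from $g<5s^{1/4}$.

\subsection*{Step 2}
We now slice $S$ in direction $2$ and show that
\begin{equation}\label{key}
(g-u)^2<4s+12u\qquad
\text{for all integers $u$ with $0\le u\le\min\{g^2/4,\,s\}$.}
\end{equation}
Suppose that the level $S\cap\{x_2=y\}$ has $c_y$ points, on which $x_1$
takes $\alpha_y$ values and $x_3$ takes $\beta_y$ values. By Lemma
\ref{lists}, the list $(c_y)$ is optimal and $f(c_y)=\alpha_y+\beta_y$.
As $S$ is a down-set, $\alpha_1=s$ and $\beta_1=h$, whence
\begin{equation}\label{donor}
c_1\le sh,\qquad f(c_1)=s+h .
\end{equation}
For $2\le y\le s-2$ we have $\beta_y-\alpha_y\ge g$ by \eqref{prism}, and
so
\[
c_y+u\le\alpha_y\beta_y+\tfrac14(\beta_y-\alpha_y)^2
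=\tfrac14(\alpha_y+\beta_y)^2,
\qquad\text{that is,}\qquad f(c_y+u)=f(c_y).
\]

Transfer $u$ units from $c_1$ to each $c_y$ with $2\le y\le s-2$. If
$s\le3$ nothing is moved. Otherwise there are enough units, since
$c_1\ge(s-2)(h-1)\ge(s-3)u$. In either case the new first entry $c_1'$
satisfies $0\le c_1'\le sh-(s-3)u$. The maximum of the list rises by at
most $u$, and the terms $f(c_y)$ with $y\ge2$ do not change. Optimality
and \eqref{donor} therefore give $f(c_1')\ge s+h-u$. This means that
$2\sqrt{c_1'}>s+h-u-1=2s+g-u\ge0$, and hence
\[
(2s+g-u)^2<4sh-4(s-3)u=4s^2+4s(g-u)+4s+12u .
\]
Expanding the square we obtain \eqref{key}.

It remains to apply \eqref{key} twice. The choice $u=0$ gives
$g<2\sqrt s$. In particular $g^2/4<s$, so we may also choose
$u=\lfloor g^2/4\rfloor$. Then $(g-u)^2<16s$, and
$u<g+4\sqrt s<6\sqrt s$. Consequently
\[
g^2\le4u+1<25\sqrt s .
\]
This proves \eqref{claim}, and with it Theorem \ref{main1}. \qed

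\begin{remark}
The constant improves if one rounds less. For $u=\lfloor g^2/4\rfloor$,
inequality \eqref{key} now gives $u\le2\sqrt s+{\rm O}(s^{1/4})$, so
$g\le2\sqrt2\,s^{1/4}+{\rm O}(1)$. Moreover, \eqref{prism} gives
$n^{1/3}\ge s+g/3-{\rm O}(1)$. Thus
$h\le n^{1/3}+\frac43\sqrt2\,n^{1/12}+{\rm O}(1)$, and one can take
$K_1=8\sqrt2$.
\end{remark}

\section{Lower bound: Proof of Theorem \ref{main2}}\label{sec:lower}

To recognize certain cuboids as minimizers, we need a lower bound for
$\theta_n$ when $n$ is slightly less than a cube. It could be read off
from the known formula for $\theta_n$ \cite{AL,AB,AC}, but we prove it
directly.

\begin{lemma}\label{nearcube}
Let $s,u\in\Nz$ satisfy $u(u+1)<2s$, and let $n=s^3-su$. Then
$\theta_n/2\ge3s^2-u$.
\end{lemma}

\begin{proof}
Let $Q:=[s]^3$, and choose a minimizer $M$ of the EIP$_n$ with as many
points in $Q$ as possible. Let $\bd$ be its list in any direction. Since
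$D_d$ has $\min\{d,s^2\}$ points in $[s]^2$,
\begin{equation}\label{overlap}
\#(S(\bd)\cap Q)\ge\sum_{z=1}^s\min\{d_z,s^2\}\ge\#(M\cap Q).
\end{equation}
As $S(\bd)$ is a minimizer, both inequalities are equalities. In
particular, replacing $M$ by its stack, we may assume that $M$ is a
down-set. Suppose now that $p(M)=\theta_n/2<3s^2-u$.

Assume first that $M\subset Q$. Of the $3s^2$ lines meeting $Q$, we can
choose $u+1$ which miss $M$. Each has $s$ points in $Q$, and any two share
at most one point. This gives the contradiction
\[
su=\#(Q\setminus M)\ge(u+1)s-\tfrac12u(u+1)>su .
\]

Assume next that $M\not\subset Q$. After a permutation of the coordinates,
$(1,1,s+1)\in M$. By the second equality in \eqref{overlap}, a level of
$M$ with index in $[s]$ either lies in $Q$ or contains the corresponding
level of $Q$. Applying this in directions $1$ and $2$, we see that $M$
contains the faces $Q\cap\{x_1=1\}$ and $Q\cap\{x_2=1\}$. Hence, in
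direction $3$, we have $\alpha_z+\beta_z\ge2s$ for $z\in[s]$. If $\bd$ is
the list in this direction and $m:=\max_z d_z$, then \eqref{chain} yields
\[
p(M)\ge m+2s^2+\sum_{z>s}f(d_z).
\]
It follows that $m<s^2$, and so $f(d_z)\ge\sqrt{d_z}\ge d_z/s$ for all
$z$. Since also $m\ge(d_1+\dots+d_s)/s$, we arrive at
$p(M)\ge2s^2+n/s=3s^2-u$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For an integer $i\ge2$ let $s:=i^4$ and $u:=i^2$, so that $u(u+1)<2s$.
The cuboid
\[
M_{n_i}:=[s-i]\times[s]\times[s+i]
\]
has $n_i:=s^3-su$ points and edge perimeter $2(3s^2-u)$. By Lemma
\ref{nearcube} it is a minimizer.

Since $n_i<s^3$, a translate of $W_{n_i}$ meets at most
$\ell_{n_i}+1\le s$ of the $s+i$ levels of $M_{n_i}$ in direction $3$. It
therefore misses at least $is(s-i)=i^9-i^6$ points of $M_{n_i}$. As
$\#W_{n_i}\ge n_i$, it has at least as many points outside $M_{n_i}$.
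Finally $n_i<i^{12}$, and so
\[
\min_{a\in\Zz^3}\#(M_{n_i}\triangle(a+W_{n_i}))
\ge2(i^9-i^6)\ge2(1-i^{-3})\,n_i^{3/4}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
G. Agnarsson, K. Lauria.
Extremal subgraphs of the $d$-dimensional grid graph,
arXiv:1302.6517 (2013).

\bibitem{AB}
R. Ahlswede, S.L. Bezrukov.
Edge isoperimetric theorems for integer point arrays,
{\it Appl. Math. Lett.}, {\bf 8} (1995), 75--80.

\bibitem{AC}
L. Alonso, R. Cerf.
The three dimensional polyominoes of minimal area,
{\it Electron. J. Combin.}, {\bf 3} (1996), R27.

\bibitem{BL}
B. Bollob\'as, I. Leader.
Edge-isoperimetric inequalities in the grid,
{\it Combinatorica}, {\bf 11} (1991), 299--314.

\bibitem{CL}
M. Cicalese, G.P. Leonardi.
Maximal fluctuations on periodic lattices: an approach via quantitative
Wulff inequalities,
{\it Comm. Math. Phys.}, {\bf 375} (2020), 1931--1944.

\bibitem{DPS2}
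E. Davoli, P. Piovano, U. Stefanelli.
Wulff shape emergence in graphene,
{\it Math. Models Methods Appl. Sci.}, {\bf 26} (2016), 2277--2310.

\bibitem{DPS}
E. Davoli, P. Piovano, U. Stefanelli.
Sharp $N^{3/4}$ law for the minimizers of the edge-isoperimetric problem
on the triangular lattice,
{\it J. Nonlinear Sci.}, {\bf 27} (2017), 627--660.

\bibitem{HH}
F. Harary, H. Harborth.
Extremal animals,
{\it J. Comb. Inf. Syst. Sci.}, {\bf 1} (1976), 1--8.

\bibitem{MPSS}
E. Mainini, P. Piovano, B. Schmidt, U. Stefanelli.
$N^{3/4}$ law in the cubic lattice,
{\it J. Stat. Phys.}, {\bf 176} (2019), 1480--1499; arXiv:1807.00811.

\bibitem{MPS}
E. Mainini, P. Piovano, U. Stefanelli.
Finite crystallization in the square lattice,
{\it Nonlinearity}, {\bf 27} (2014), 717--737.

\bibitem{MS}
E. Mainini, B. Schmidt.
Maximal fluctuations around the Wulff shape for edge-isoperimetric sets in
$\Zz^d$: a sharp scaling law,
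{\it Comm. Math. Phys.}, {\bf 380} (2020), 947--971; arXiv:2003.01679.

\bibitem{Schmidt}
B. Schmidt.
Ground states of the 2D sticky disc model: fine properties and $N^{3/4}$
law for the deviation from the asymptotic Wulff shape,
{\it J. Stat. Phys.}, {\bf 153} (2013), 727--738.

\end{thebibliography}

\end{document}
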